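\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\remark}{\medskip\noindent\textbf{Remark}}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\DIV}{\mathrm{div}}

\begin{document}

\title{Flexibility of the Whole Spectrum\\ of a Symplectic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Laplacians of the metrics compatible with a fixed symplectic
form on a closed connected manifold of dimension $\geq 4$. Their first
eigenvalue is known to be unbounded. We prove that any positive
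nondecreasing sequence obeying Weyl's law is the spectrum of such a metric,
up to an arbitrarily small relative error which is uniform over all
eigenvalues. Any finite number of terms can be matched exactly, with
multiplicities. We also describe the limits of these Laplacians. Every
conservative symmetric Markov generator with compact resolvent is a limit,
whereas a bound on the distortion of the metrics produces a symplectic
obstruction, which we identify exactly.
\end{abstract}

\section{Introduction and Main Results}

This paper asks how much a symplectic form restricts the spectrum
$0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ of a compatible metric.
We first recall the earlier results.

On a closed surface of given area $\lambda_1$ is bounded, by Hersch~\cite{hersch}
and Yang--Yau~\cite{yy}. Colbois and Dodziuk~\cite{cd} showed that there is
no such bound in higher dimensions. There one also has

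\begin{theorem}[\cite{cdv}]
On a closed connected manifold of dimension $\geq3$, every list
$0<a_1\leq\dots\leq a_N$ is the list of the first $N$ positive eigenvalues
of some Riemannian metric.
\end{theorem}
\noindent Lohkamp~\cite{loh} prescribed the volume together with finitely
many eigenvalues.

Polterovich~\cite{pol} introduced the symplectic version of the problem.
A metric on $(M^{2n},\omega)$ is \emph{compatible}, or quasi-K\"ahler, if it
has the form $\omega(\cdot,J\cdot)$ for an almost complex structure $J$.
All such metrics have the volume form $\mu=\omega^n/n!$. If $J$ is required
to be integrable, there are upper bounds: for $\lambda_1$ when $\omega$ is
rational~\cite{pol}, and for every $\lambda_k$ in every K\"ahler class of a
fixed complex manifold, by recent work of Yuan~\cite{yuan}. Without
integrability, Polterovich proved that $\lambda_1$ is unbounded on products
$\TT^4\times M$. Mangoubi~\cite{man} extended this to $\TT^2\times M$ and
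conjectured the general case, which was settled by Buhovsky.

\begin{theorem}[\cite{buh}]\label{thm:buh}
A closed connected symplectic manifold of dimension $\geq4$ has compatible
metrics with arbitrarily large $\lambda_1$.
\end{theorem}

From now on $(M,\omega)$ is closed and connected, of dimension $2n\geq4$,
and $V=\mu(M)$. Weyl's law says that for every compatible metric
$$\lambda_k/w_k\to1,\qquad\text{where } w_k=4\pi\,(n!\,k/V)^{1/n}.$$
Our main result is that this is the only restriction which survives a small
relative error.

\begin{theorem}\label{thm:main}
Let $0<a_1\leq a_2\leq\cdots$ satisfy $a_k/w_k\to1$. For every $N\geq1$ and
$\eps>0$ there is a smooth compatible metric $g$ such that
$$\lambda_k(g)=a_k\ \ \text{for } 1\leq k\leq N,\qquad
\left|\frac{\lambda_k(g)}{a_k}-1\right|<\eps\ \ \text{for all } k\geq1 .$$
\end{theorem}

A finite list can be continued by $a_k=\max(a_N,w_k)$. So any finite part of
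the spectrum can be prescribed with $\omega$ fixed, and in particular
$\lambda_1$ can have any value and any multiplicity. One may also take for
$(a_k)$ the spectrum of an arbitrary closed connected Riemannian manifold of
dimension $2n$ and volume $V$.

\remark. The hypothesis $a_k/w_k\to1$ is necessary by Weyl's law, and the
theorem fails for surfaces by~\cite{yy}. Moreover, $\eps$ cannot be replaced
by $0$, nor by any fixed sequence $\eps_k\to0$. Indeed, smooth metrics satisfy
$\lambda_k/w_k=1+O(k^{-1/(2n)})$ by~\cite{hor}, and so
$a_k=\max_{j\leq k}w_j\bigl(1+(\eps_j+j^{-1/(2n)})^{1/2}\bigr)$ is a
counterexample.

\medskip
All compatible Laplacians act on the same space $L^2=L^2(M,\mu)$, so we can
also ask for their limits. \emph{Convergence} of operators will mean norm
convergence of their resolvents. It controls eigenspaces and heat operators
as well as eigenvalues.

\begin{theorem}\label{thm:markov}
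Let $L\geq0$ be a self-adjoint operator on $L^2$ with compact resolvent.
Then $L$ is a limit of Laplacians of compatible metrics if and only if
$L1=0$ and $e^{-tL}$ preserves positivity for all $t>0$.
\end{theorem}

For example, the Laplacian of any Riemannian metric with volume form $\mu$
is such a limit. The situation changes if the approximating metrics may not
degenerate. A \emph{cometric} is a field $A$ of positive definite quadratic
forms on $T^*M$, smooth unless otherwise stated. Let $\Delta_A$ be the
operator on $L^2$ of the form $E_A(u)=\int_M A(\dif u)\,\dif\mu$. If $g$ has
volume form $\mu$ and $A=g^{-1}$, this is the Laplacian of $g$. We call $A$
compatible if $A^{-1}$ is. The \emph{distortion} between two cometrics is
$$d(A,B)=\inf\{s\geq 0: e^{-s}A\leq B\leq e^{s}A\}.$$
Let $\Pi$ be the Poisson bivector of $\omega$. We call $A$
\emph{admissible} if
$$A(\xi)+A(\xi')\geq2\,\Pi(\xi,\xi')\qquad
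\text{for all } z\in M,\ \xi,\xi'\in T_z^*M .$$

\begin{theorem}\label{thm:bounded}
\begin{itemize}
\item[(i)] A cometric $A$ is admissible if and only if $\Delta_A$ is the limit
of $\Delta_{A_m}$ for a $d$-bounded sequence of compatible cometrics $A_m$.
The inverse of a metric with volume form $\mu$ is admissible only if the metric
is compatible.
\item[(ii)] If $A_0$ is compatible, $s>0$ and $k\geq1$, then
$$\sup\{\lambda_k(A): A \text{ compatible},\ d(A,A_0)\leq s\}
\geq\lambda_k(A_0)\cosh s .$$
Equality holds for $k=1$ and the Fubini--Study metric on $\mathbb{CP}^n$.
\end{itemize}
\end{theorem}

Part (ii) is Theorem~\ref{thm:buh} with the optimal rate of growth.
Theorem~\ref{thm:markov} is a symplectic counterpart of the description by
Camar-Eddine and Seppecher~\cite{cs} of the limits of isotropic diffusion
energies. Our proofs use no H\"ormander distributions, and they leave open
the conjecture of~\cite{man} on the existence of isotropic ones.

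\section{Overview of the Main Ideas}\label{sec:overview}

Put $R(A)=(1+\Delta_A)^{-1}$. Comparison of quadratic forms gives
\begin{equation}\label{eq:comp}
|\log\lambda_k(A)-\log\lambda_k(B)|\leq d(A,B),\qquad
\|R(A)-R(B)\|\leq e^{d(A,B)}-1 .
\end{equation}
If $A$ is compatible and $\vphi\geq1$ is smooth, Weyl's law reads
\begin{equation}\label{eq:weyl}
\lambda_k(\vphi A)/w_k\to
\Bigl(V\Big/\int_M\vphi^{-n}\,\dif\mu\Bigr)^{1/n}\geq1 .
\end{equation}
We write $\Nl(\lambda)$ for the number of eigenvalues $\leq\lambda$. Two
positive sequences are \emph{$\delta$-close} if their logarithms differ by at
most $\delta$ in every term. The \emph{spectrum} of $A$ is
$(\lambda_k(A))_{k\geq1}$.

In a Darboux chart, compatible cometrics are fields of positive symmetric
symplectic matrices. Real powers of such a matrix are of the same kind.
Replacing $A$ by $A^{1-\chi}$, with $\chi$ a cutoff function, we can thus make
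$A$ Euclidean near a given Darboux ball. If $A=I$ at the centre and the support
of $\chi$ is small, the distortion of this change is small.

By Williamson's theorem, any cometric has at each point the form
$\mathrm{diag}(\nu_1,\nu_1,\dots,\nu_n,\nu_n)$ in some symplectic basis.
Replacing all $\nu_l$ by $1$ gives a smooth compatible cometric $A^\flat$.
Explicitly, $A^\flat=A((-K^2)^{1/2}\cdot,\cdot)$, where $\Pi=A(K\cdot,\cdot)$.
Clearly $A$ is admissible exactly when all $\nu_l\geq1$, and compatible exactly
when all $\nu_l=1$.

To obtain exact multiplicities we need parameters. Let $Q=[-\eps,\eps]^D$,
where $0<\eps\leq1$. A \emph{family} is a map $x\mapsto A_x$ from $Q$ to
cometrics with $d(A_x,A_y)\leq2|x-y|_\infty$. By~\eqref{eq:comp}, the maps
$x\mapsto R(A_x)$ of all families are equicontinuous. Hence a limit, or an
iterated limit, of such maps which exists for each $x$ is uniform in $x$.

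The first construction gains energy by fast oscillations.

\begin{proposition}\label{prop:osc}
Let $(A_x)$ be a family of admissible cometrics with all $\nu_l\leq\cosh s$.
Suppose that $A_x$ is independent of $x$ on an open set $\Omega$ and compatible
outside $\Omega$. Let $\psi>0$ be smooth and let $\alpha>0$. Then there is a
family $(B_x)$ of compatible cometrics, independent of $x$ on $\Omega$, with
$$d(B_x,A_x^\flat)\leq s,\qquad \|R(\psi B_x)-R(\psi A_x)\|<\alpha
\qquad(x\in Q).$$
\end{proposition}

The second construction produces graph Laplacians. A \emph{network} consists of
\begin{itemize}
\item[1.] closed Darboux balls $B_e=\{|z_e|\leq r_e\}$, $1\leq e\leq D$, with
disjoint boundaries, and a compatible cometric $A^0$ which is Euclidean in the
coordinates $z_e$ near each $B_e$;
\item[2.] a colouring of the components of $M\setminus\bigcup\partial B_e$ which
uses all the colours $0,\dots,N$;
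\item[3.] numbers $\kappa_e>0$, called conductances.
\end{itemize}
Let $M_j$ be the set of colour $j$, let $\Hl\subset L^2$ be the span of the
functions $1_{M_j}$, and let $P$ be the orthogonal projection onto $\Hl$. For
$x\in Q$ let $L_x$ be the operator on $\Hl$ with
$$\langle L_xu,u\rangle=\sum_e\kappa_e\exp(x_e)\,
(\text{jump of $u$ across }\partial B_e)^2 ,$$
and put $R_x=(1+L_x)^{-1}P$.

\begin{proposition}\label{prop:net}
For every network and all $\alpha,\Lambda>0$ there are a smooth function
$\vphi\geq1$ and a family $(A_x)$ of compatible cometrics, independent of $x$ on
the nonempty set $\{\vphi>1\}$, such that for all $x\in Q$
$$\|R(\vphi A_x)-R_x\|<\alpha,\qquad
\lambda_k(\vphi A_x)\geq\Lambda k^{1/n}\ \ \text{for all } k>N .$$
\end{proposition}

The third construction adds one eigenvalue. Fix an orthonormal basis $(f_i)$ of
$L^2$ and put $\|S\|_*=\sum_{i\geq1}2^{-i}\|Sf_i\|\leq\|S\|$. On bounded sets of
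operators this norm defines the strong topology.

\begin{proposition}\label{prop:res}
Let $(A_x)$ be a family of compatible cometrics, independent of $x$ on a
nonempty open set $\Omega$, and let $b,\delta>0$. There is a family $(B_x)$ with
the same properties such that $\|R(B_x)-R(A_x)\|_*<\delta$ for all $x$, and the
spectrum of $B_0$ is $\delta$-close to the spectrum of $A_0$ with one extra term
$b$ inserted in order.
\end{proposition}

To prove Theorem~\ref{thm:main} we realize $a_1,\dots,a_N$ on a complete graph.
Proposition~\ref{prop:net} then gives a cometric $\vphi A_0$ whose spectrum is
close to a sparse subsequence of $(a_k)$. We remove $\vphi$ by many applications
of Proposition~\ref{prop:osc}, each of small amplitude. The low eigenvalues are
controlled by convergence and the high ones by~\eqref{eq:comp}, so the errors do
not accumulate. At the end only finitely many $a_k$ are missing, and
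Proposition~\ref{prop:res} supplies them. A fixed point argument makes the first
$N$ eigenvalues exact.

Several ingredients come from elsewhere. The use of complete graphs and of
topological stability is due to Colin de Verdi\`ere~\cite{cdv}. Stretching a
vector $v$ while contracting $Jv$ is the deformation used in~\cite{pol,man,buh}.
Divergence-free coefficients and bounds from null Lagrangians are classical in
homogenization~\cite{jko,milton}, and iterating small oscillations goes back to
Nash~\cite{nash}. Thin conducting wires appear in~\cite{cs}, and small resonators
are used to create eigenvalues of domains in~\cite{hkp,ck}. The standard analytic
facts which we need are collected in Section~\ref{sec:tools}.

\section{Proof of Proposition~\ref{prop:osc} and Theorem~\ref{thm:bounded}}

\subsection{An Oscillating Cometric}
The construction takes place in $\Omega$ and depends only on the data there, so we
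omit $x$. Let $\delta>0$ be small. Around each point of $\Omega$ choose Darboux
coordinates $(q_1,p_1,\dots,q_n,p_n)$ in which $A$ has Williamson's form at that
point. By inner regularity of $\mu$ we can find finitely many disjoint open sets
$U_i\Subset\Omega$, each in one of these charts, and functions
$\chi_i\in C_c^\infty(U_i)$, $0\leq\chi_i\leq1$, with the following properties.
\begin{itemize}
\item On $U_i$, $A$ is within distortion $\delta$ of a constant diagonal matrix
whose $l$-th pair of entries is $\cosh s_{il}$, where $0\leq s_{il}\leq s$.
\item On $U_i$, $d(A^\flat,I)<\delta$ and $|\log(\psi/\psi_i)|<\delta$ for a
constant $\psi_i$.
\item $\mu(\Omega\setminus\bigcup\{\chi_i=1\})<\delta$.
\end{itemize}
Let $S$ be a smooth odd periodic function with $|S|\leq1$, and with $|S|=1$ outside
a fraction $\delta$ of the period. On $U_i$ put
$$D_m=\bigoplus_{l=1}^n\mathrm{diag}(e^{t_l},e^{-t_l}),\qquad
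t_l=s_{il}\,\chi_i\,S(mq_{l+1}),$$
with $l$ taken modulo $n$. Since $n\geq2$, the $l$-th block does not oscillate in
$q_l$ or $p_l$. Define $B_m=(A^\flat)^{1/2}D_m(A^\flat)^{1/2}$ on $U_i$, and
$B_m=A^\flat$ elsewhere. Then $B_m$ is smooth and compatible,
$d(B_m,A^\flat)\leq s$, and $B_m=A$ outside $\Omega$. In particular, the $B_m$
form a family as $x$ varies.

\subsection{Computation of the Limit}
Let $C_m$ be the measurable cometric equal to $\psi_iD_m$ on $U_i$ and to
$\psi A^\flat$ elsewhere. Then $d(\psi B_m,C_m)=O(\delta)$ uniformly in $m$. As
$m\to\infty$, $D_m$ converges weakly-$*$ to the diagonal matrix $\bar D$ whose
$l$-th pair of entries is the mean of $\cosh(s_{il}\chi_iS)$ over a period of $S$.
Let $\bar C$ be the corresponding weak limit of $C_m$.

We check the conditions of Lemma~\ref{lem:mosco} for $E_{C_m}$ and $E_{\bar C}$.
Constant sequences give (b), and Rellich's theorem gives (c). For (a), we may
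assume that $u_m\to u$ weakly in $H^1$ and strongly in $L^2$. For a smooth
covector field $\xi$ compactly supported in $U_i$,
$$\int_{U_i}D_m(\dif u_m)\geq-2\int_{U_i}u_m\,\DIV(D_m\xi)-\int_{U_i}D_m(\xi).$$
In $\DIV(D_m\xi)$ no entry of $D_m$ is differentiated in its fast variable. So
this function is bounded, and it converges weakly to $\DIV(\bar D\xi)$. Letting
$m\to\infty$ and taking the supremum over $\xi$, we get
$\liminf\int_{U_i}D_m(\dif u_m)\geq\int_{U_i}\bar D(\dif u)$. Outside the $U_i$ the
cometric is fixed and weak lower semicontinuity applies. Hence
$R(C_m)\to R(\bar C)$ in norm.

As $\delta\to0$, the cometrics $\bar C$ stay $d$-bounded and tend to $\psi A$ in
measure. Lemma~\ref{lem:mosco} and~\eqref{eq:comp} now give
$$\lim_{\delta\to0}\limsup_{m\to\infty}\|R(\psi B_m)-R(\psi A)\|=0 .$$
This holds for each $x$, hence uniformly, and Proposition~\ref{prop:osc} follows.
\qed

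\subsection{Proof of Theorem~\ref{thm:bounded}}
If $A$ is admissible, apply Proposition~\ref{prop:osc} with $\Omega=M$, $\psi=1$
and a constant family. Conversely, let $A_m$ be a sequence as in (i). For smooth
$u$ put $u_m=R(A_m)(1+\Delta_A)u$. Then $u_m\to u$ in $L^2$ and
$E_{A_m}(u_m)\to E_A(u)$. Since $(A_m)$ is $d$-bounded, $u_m\to u$ weakly in $H^1$.
Define $v_m$ from $v$ in the same way. For smooth $f$ with $|f|\leq1$,
compatibility gives
$$E_{A_m}(u_m)+E_{A_m}(v_m)\geq2\int f\{u_m,v_m\}\,\dif\mu
=2\int u_m\{v_m,f\}\,\dif\mu .$$
The last integral tends to $\int f\{u,v\}\,\dif\mu$. Therefore
$$E_A(u)+E_A(v)\geq2\int|\{u,v\}|\,\dif\mu ,$$
and this extends to all $u,v\in H^1$. In a Darboux chart take
$u=\tau\chi\,Z(\xi\cdot z/\tau)$ and $v=\tau\chi\,Z(\xi'\cdot z/\tau)$, where $\chi$
is a cutoff function and $Z$ is a periodic Lipschitz function with $|Z'|=1$ almost
everywhere. Letting $\tau\to0$ gives
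$\int\chi^2\bigl(A(\xi)+A(\xi')-2|\Pi(\xi,\xi')|\bigr)\,\dif\mu\geq0$. Thus $A$ is
admissible. If $A^{-1}$ has volume form $\mu$, then $\prod\nu_l=1$, so
admissibility forces all $\nu_l=1$.

For the inequality in (ii), apply Proposition~\ref{prop:osc} to $(\cosh s)A_0$.
Now let $A_0^{-1}=g_0$ be the Fubini--Study metric, and let $(u_j)$ be an
orthonormal basis of its first eigenspace. The tensor
$\sum\dif u_j\otimes\dif u_j$ is invariant, so it is a constant multiple of $g_0$.
If $A$ is compatible and $d(A,A_0)\leq s$, the eigenvalues of $A$ relative to $A_0$
come in pairs $e^{\pm t}$ with $0\leq t\leq s$. Hence
$\sum E_A(u_j)\leq\cosh s\sum E_{A_0}(u_j)$. The $u_j$ have mean zero, so
$\lambda_1(A)\leq\lambda_1(A_0)\cosh s$. \qed

\section{Proof of Proposition~\ref{prop:net}}

\subsection{Construction of the Walls}\label{sec:walls}
On a Euclidean shell in a Darboux chart, with $t=|z|$, let $A[h]$ be the cometric
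obtained from the Euclidean one by multiplying the coefficient of $\partial_t^2$ by
$1/h$ and that of $(J\partial_t)^2$ by $h$. It is compatible for every positive
function $h$. Fix a smooth function $\beta\not\equiv0$ supported in $[1/3,2/3]$,
with $0\leq\beta\leq1$. Let $\sigma$ be the area of the unit sphere $S^{2n-1}$.

We use four parameters, chosen in this order: a large $T_0$, a small $\eta$, a
small $\rho$ and a large $T$. In this section $C$ depends only on the network.

The \emph{walls} are the shells $W_e=\{r_e\leq|z_e|\leq r_e+\eta\}$. Let $O$ be the
complement of their union. For small $\eta$ its components correspond to those of
$M\setminus\bigcup\partial B_e$, by maps whose bi-Lipschitz constants are
independent of $\eta$. Choose a smooth function $1\leq\vphi_0\leq T_0$ which equals
$T_0$ on $O$, is radial on each wall, and equals $1$ on the middle third of each
wall. Put $h_x=1$ on $O$ and $h_x=1+\tau_e\beta((t-r_e)/\eta)$ on $W_e$, where
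$\tau_e$ is determined by
\begin{equation}\label{eq:cond}
\int_{r_e}^{r_e+\eta}\frac{h_x\,\dif t}{\vphi_0\,\sigma t^{2n-1}}
=\frac{1}{\kappa_e\exp(x_e)} .
\end{equation}
The left side is $I_0+\tau_eI_1$, where $0<I_0\leq C\eta$ and $I_1$ is comparable to
$\eta$. So for small $\eta$ we have
$$1\leq h_x\leq C/\eta,\qquad|\partial\log\tau_e/\partial x_e|\leq2 .$$
We extend $A[h]$ by $A^0$ outside the walls.

\subsection{Construction of the Wires}
Join the components of each colour to one another by finitely many smooth embedded
arcs $\gamma$, which may cross walls and other components. Since $\dim M\geq3$, the
arcs can be taken disjoint. Let $j(\gamma)$ be the colour of the endpoints of
$\gamma$. Around each endpoint fix a small open ball, a \emph{pad}, whose closure
misses the spheres $\partial B_e$ and the other arcs. For small $\eta$ the pads lie
in $O$.

Let $\gamma^\rho$ be the open $\rho$-neighbourhood of $\gamma$. Choose smooth
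functions $0\leq\zeta_\gamma\leq1$, equal to $1$ on $\gamma^\rho$ and supported in
$\gamma^{2\rho}$, with
\begin{equation}\label{eq:cap}
\int|\dif\zeta_\gamma|^2\,\dif\mu=O(\rho^{2n-3})\to0 .
\end{equation}
Let $\Omega_\rho$ be the union of $O\setminus\bigcup\overline{\gamma^{2\rho}}$, the
sets $\gamma^\rho$ and the pads. Take a smooth $\chi_\rho\geq0$ with
$\{\chi_\rho>0\}=\Omega_\rho$, and define
$$A_x=A\bigl[h_x^{\,1-\sum\zeta_\gamma}\bigr],\qquad\vphi=\vphi_0+T\chi_\rho .$$
Then $(A_x)$ is a family of compatible cometrics, and $A_x=A^0$ on $\{\vphi>1\}$.

\subsection{Convergence to the Graph}
We fix $x$ and apply Lemma~\ref{lem:mosco} three times. In the first two steps the
cometrics are bounded below, so condition (c) is Rellich's theorem.

\step{1} Let $T\to\infty$. The forms $E_{\vphi A_x}$ increase, and their limit is the
restriction of $E_{\vphi_0A_x}$ to the functions with $\dif u=0$ almost everywhere on
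$\Omega_\rho$. Conditions (a) and (b) are immediate.

\step{2} Let $\rho\to0$. We claim that the limit is the restriction $F_\eta$ of
$E_{\vphi_0A[h_x]}$ to the functions $u\in H^1$ which are equal to a constant $u_j$ on
$M_j\cap O$ for each $j$.

The cometrics $\vphi_0A_x$ stay $d$-bounded and converge to $\vphi_0A[h_x]$ almost
everywhere. Suppose $u_\rho\to u$ weakly in $H^1$, with $\dif u_\rho=0$ on
$\Omega_\rho$. Then $\dif u=0$ almost everywhere on $O$. Also, $u_\rho$ is constant on
the union of $\gamma^\rho$ and its two pads, so $u$ has the same value on both pads.
Thus $u$ lies in the domain of $F_\eta$, and (a) follows.

By truncation, bounded functions form a core of $F_\eta$. For such a function put
$$u_\rho=u+\sum_\gamma\zeta_\gamma\,(u_{j(\gamma)}-u).$$
For small $\rho$ it is locally constant on $\Omega_\rho$, and $u_\rho\to u$ in $H^1$
by~\eqref{eq:cap}. This proves (b).

\step{3} Let $\eta\to0$. For $u$ in the domain of $F_\eta$ put
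$\hat u=\sum u_j1_{M_j}\in\Hl$. By~\eqref{eq:cond} and Lemma~\ref{lem:wall}(iii),
$F_\eta(u)\geq\langle L_x\hat u,\hat u\rangle$. Equality holds for a radial
interpolation of the values $u_j$ across the walls. By Lemma~\ref{lem:wall}(ii),
$$\|u-\hat u\|^2\leq C\eta\,\bigl(\|u\|^2+F_\eta(u)\bigr).$$
These facts give (a), (b) and (c), with limit resolvent $R_x$.

\medskip
Consequently, for any $T_0$ and $\alpha$, we can choose $\eta$, $\rho$ and $T$ so that
$\|R(\vphi A_x)-R_x\|<\alpha$ on $Q$. Here $\eta$ may be taken as small as we like.

\subsection{Estimation of the Higher Eigenvalues}
Cut $M$ along the boundaries of the walls and impose Neumann conditions. On $O$ we have
$\vphi A_x\geq T_0A^0$, so $O$ contributes at most $C(1+(\lambda/T_0)^n)$ eigenvalues
$\leq\lambda$. By Lemma~\ref{lem:wall}(i), the walls contribute at most
$C(1+\sqrt{\eta\lambda})(1+\sqrt\lambda)^{2n-1}$. Hence for $\lambda\geq1$
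$$\Nl(\lambda)\leq C(T_0^{-n}+\sqrt\eta)\,\lambda^n+C\lambda^{n-1/2}.$$
Fix $T_0$ so large that $C(T_0^{-n}+\sqrt\eta)\leq\Lambda^{-n}/2$ for all small $\eta$.
Then $\Nl(\Lambda k^{1/n})\leq k$ for all $k\geq K$, where $K$ depends only on the
network and on $\Lambda$. This gives the required bound for $k\geq K$.

Since $R_x$ has rank $N+1$, we have $(1+\lambda_{N+1}(\vphi A_x))^{-1}<\alpha$.
Decreasing $\alpha$, we get $\lambda_{N+1}(\vphi A_x)\geq\Lambda K^{1/n}$, which covers
$N<k<K$. \qed

\section{Proof of Proposition~\ref{prop:res}}

\subsection{Construction of a Resonator}
After a change of arbitrarily small distortion, we may assume that $A_x$ is Euclidean
in a Darboux ball contained in $\Omega$. Write $B(r)$ for the concentric ball of radius
$r$. For small $r$ put $\eta=r^3$ and $r'=r+\eta$. On the wall $W=B(r')\setminus B(r)$
replace $A_x$ by $A[h]$, where $h=1+\tau\beta((t-r)/\eta)$ and
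$$\int_r^{r'}\frac{h\,\dif t}{\sigma t^{2n-1}}=\frac1{b\,\mu(B(r))} .$$
Then $1\leq h\leq\bar h=Cr^{-4}$, so $\eta^2\bar h\leq Cr^2$. Denote the resulting family
by $(A^r_x)$. We show that it has the required properties when $r$ is small.

\subsection{Convergence of Each Eigenvalue}
Fix $x$ and omit it. Let $r\to0$ along a sequence, and let $u_r$ have bounded norm and
bounded energy $E_{A^r}(u_r)$. Let $u_r^-$ and $u_r^+$ be its means on the inner and the
outer boundary of $W$. Let $\tilde u_r$ be the extension to $M$ of
$u_r|_{M\setminus B(r')}$ given in Section~\ref{sec:balls}. It is bounded in $H^1$.
By~\eqref{eq:trace}, the numbers $y_r=\mu(B(r))^{1/2}u_r^-$ are bounded. Passing to a
subsequence, we have $y_r\to y$, and $\tilde u_r\to u$ weakly in $H^1$ and strongly in
$L^2$.

By~\eqref{eq:trace} and Lemma~\ref{lem:wall}(ii),
$$\int_{B(r)}(u_r-u_r^-)^2=O(r^2),\qquad\int_Wu_r^2=O(r^2).$$
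Applying~\eqref{eq:trace} to $\tilde u_r$ on $B(r')$ gives
$$\mu(B(r))\,(u_r^+)^2\leq C\int_{B(r')}\tilde u_r^2+O(r^2)\to0 .$$
Together with Lemma~\ref{lem:wall}(iii), this yields
\begin{equation}\label{eq:lower}
\|u_r\|^2\to\|u\|^2+y^2,\qquad\liminf E_{A^r}(u_r)\geq E_A(u)+by^2 .
\end{equation}
The pair $(u,y)$ depends linearly on the sequence $(u_r)$.

Let $\lambda_k'$ be the eigenvalues of $\Delta_A\oplus b$ on $L^2\oplus\mathbb R$. The
smooth functions vanishing near the centre are dense in $H^1(M)$, and their energy is
unchanged for small $r$. A further test function, with support disjoint from theirs, is
equal to $\mu(B(r))^{-1/2}$ on $B(r)$, to $0$ outside $B(r')$, and to the radial
minimizer on $W$. Its energy is $b$ and its norm tends to $1$. Hence
$\limsup\lambda_k(A^r)\leq\lambda_k'$ by the min-max principle. Now
apply~\eqref{eq:lower} to the first $k+1$ orthonormal eigenfunctions of $A^r$ and their
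linear combinations. We get $\liminf\lambda_k(A^r)\geq\lambda'_k$. So
$\lambda_k(A^r)\to\lambda_k'$ for every $k$.

The weak limit of $u_r$ in $L^2$ is $u$. Thus~\eqref{eq:lower} and the density just used
are conditions (a) and (b) of Lemma~\ref{lem:mosco}. It follows that
$\|R(A_x^r)-R(A_x)\|_*\to0$ for each $x$, hence uniformly.

\subsection{Uniformity in the Index}
Take $x=0$ and fix a small $r_0$. Let $\Nl^{\rm Dir}$ and $\Nl^{\rm Neu}$ be the
Dirichlet and Neumann counting functions of $A_0$ on $M\setminus B(r_0)$. Both are
asymptotic to $(V-\mu(B(r_0)))(\lambda/4\pi)^n/n!$. For $2r'<r_0$, the counting function
$\Nl_r$ of $A_0^r$ satisfies
$$\Nl^{\rm Dir}(\lambda)\leq\Nl_r(\lambda)\leq
\Nl^{\rm Neu}(\lambda)+C(1+r_0^{2n}\lambda^n),$$
with $C$ independent of $r$ and $r_0$. Indeed, the last term bounds the Neumann counting
functions of the three remaining pieces. For $B(r)$ this follows by scaling, for $W$ from
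Lemma~\ref{lem:wall}(i), and for $B(r_0)\setminus B(r')$ from Section~\ref{sec:balls}.

Choosing $r_0$ small, we find $K$, independent of $r$, such that
$|\log(\lambda_k(A_0^r)/w_k)|<\delta/4$ for $k\geq K$. After increasing $K$, the same
inequality holds for $\lambda'_k$. The finitely many indices $k<K$ are handled by the
convergence proved above. \qed

\section{Proof of Theorem~\ref{thm:main}}

Increasing $N$ and decreasing $\eps$, we may assume that $\eps\leq1$ and
$e^{6\eps}a_N<e^{-6\eps}a_{N+1}$. It suffices to find a compatible cometric whose spectrum
begins with $a_1,\dots,a_N$ and is $6\eps$-close to $(a_k)$.

\subsection{A Complete Graph}
Take a compatible cometric which is Euclidean in some Darboux ball. In that ball choose
disjoint closed balls $B_{01},\dots,B_{0N}$. In the interior of each $B_{0i}$ choose
disjoint closed balls $B_{ij}$, $i<j\leq N$. Give the exterior component the colour $0$,
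and the component just inside $\partial B_{ij}$ the colour $j$. For each pair of colours
there is then exactly one sphere with these colours on its two sides.

Put $m_j=\mu(M_j)$ and $Y_l=M_l\cup\dots\cup M_N$. Let $P_l$ be the orthogonal projection
of $\Hl$ onto the functions supported in $Y_l$ with mean zero. The ranges of the $P_l$ are
nested, of dimension $N-l$. So, with $a_0=0$, the operator
$\sum_{l=0}^{N-1}(a_{l+1}-a_l)P_l$ has eigenvalues $0,a_1,\dots,a_N$. Its quadratic form is
$\sum_{i<j}\kappa_{ij}(u_i-u_j)^2$, where
$$\kappa_{ij}=m_im_j\sum_{l=0}^{i}\frac{a_{l+1}-a_l}{\mu(Y_l)}>0 .$$
We take these numbers as conductances, so that this operator is $L_0$.

\subsection{Control of the Whole Spectrum}
We say that a positive sequence $(\ell_k)$ \emph{fits} if there is a strictly increasing
map $\iota$ of the positive integers into themselves such that
$$|\log(\ell_k/a_{\iota(k)})|<3\eps\qquad\text{for all } k .$$

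\begin{lemma}\label{lem:fit}
Suppose that $(\ell_k)$ fits and $\ell_k/w_k\to q\geq1$. Then $\iota$ can be chosen so that
$\ell_k/a_{\iota(k)}\to1$. If $q=1$, it can be chosen to omit only finitely many integers.
\end{lemma}
\begin{proof}
The map $\iota_0(k)=\lfloor q^nk\rfloor$ is strictly increasing, and
$\ell_k/a_{\iota_0(k)}\to1$. Choose $K$ such that $|\log(\ell_k/a_{\iota_0(k)})|<3\eps$ for
$k>K$. Put $\iota'(k)=\iota(k)$ for $k\leq K$, and
$$\iota'(k)=\max\{\iota_0(k),\ \iota(K)+k-K\}\qquad\text{for } k>K .$$
This map is strictly increasing. For $k>K$ its value lies between $\iota_0(k)$ and
$\max\{\iota_0(k),\iota(k)\}$. Since $(a_k)$ is monotone, $\iota'$ satisfies the required
inequality. Also $\iota'-\iota_0$ is bounded, which gives both assertions.
\end{proof}

Let $\alpha>0$. We construct a family $(C_x)$ of compatible cometrics such that, for all
$x\in Q$,
\begin{equation}\label{eq:goal}
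\|R(C_x)-R_x\|_*<3\alpha,\qquad
\text{the spectrum of $C_x$ is $6\eps$-close to }(a_k).
\end{equation}

\step{1} Apply Proposition~\ref{prop:net} with a large $\Lambda$, decreasing $\alpha$ if
necessary, and put $\Omega=\{\vphi>1\}$. We claim that $\ell_k=\lambda_k(\vphi A_0)$ fits.

For $k\leq N$ take $\iota(k)=k$, which works when $\alpha$ is small. For $k>N$ let $p(k)$ be
the least index with $a_{p(k)}\geq\ell_k$, and put $\iota(k)=p(k)+k$. Then $\iota$ is
strictly increasing. Since $a_p\leq Cp^{1/n}$, we have $p(k)\geq(\Lambda/C)^nk$. So as
$\Lambda\to\infty$, we have $p(k)\to\infty$ and $\iota(k)/(p(k)-1)\to1$, uniformly in $k$.
Hence $a_{\iota(k)}/a_{p(k)-1}\to1$ uniformly. The claim follows from
$a_{p(k)-1}<\ell_k\leq a_{\iota(k)}$.

\step{2} Choose an integer $m$ so large that $\theta=\vphi^{1/m}\leq\cosh\eps$. We construct
families $(A^{(j)}_x)$ of compatible cometrics, $0\leq j\leq m$, independent of $x$ on
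$\Omega$, such that the spectrum of $\theta^{m-j}A_0^{(j)}$ fits. We start from
$A^{(0)}_x=A_x$.

Suppose $A_x^{(j)}$ has been constructed, and let $(\ell_k)$ be the spectrum of
$\theta^{m-j}A_0^{(j)}$. By~\eqref{eq:weyl} and Lemma~\ref{lem:fit}, we can choose $\iota$
and $K$ with $|\log(\ell_k/a_{\iota(k)})|<\eps$ for $k>K$. Apply
Proposition~\ref{prop:osc} to $\theta A^{(j)}_x$, with $s=\eps$ and $\psi=\theta^{m-j-1}$,
and call the result $A^{(j+1)}_x$. Since $(\theta A_x^{(j)})^\flat=A_x^{(j)}$ and
$1\leq\theta\leq e^\eps$, we have
$$d\bigl(\theta^{m-j-1}A_0^{(j+1)},\ \theta^{m-j}A_0^{(j)}\bigr)\leq2\eps .$$
By~\eqref{eq:comp}, the new spectrum satisfies the inequality defining a fit for all $k>K$,
with the same $\iota$. We take the error in Proposition~\ref{prop:osc} smaller than
$\alpha/m$, and so small that the finitely many strict inequalities with $k\leq K$ persist.

After $m$ steps we have a compatible family $B_x=A_x^{(m)}$ such that
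$\|R(B_x)-R_x\|<2\alpha$ and the spectrum of $B_0$ fits.

\step{3} Now $q=1$ in Lemma~\ref{lem:fit}, so we may assume that $\iota$ omits only finitely
many indices $i$. Insert the corresponding numbers $a_i$ in the spectrum of $B_0$. The
resulting sequence is $3\eps$-close to $(a_k)$, because nondecreasing rearrangement preserves
termwise inequalities.

Apply Proposition~\ref{prop:res} once for each omitted index, with the sum of the errors
$\delta$ less than $\min(\alpha,\eps)$. We get a family $(C_x)$ which satisfies the first
condition in~\eqref{eq:goal}, and the spectrum of $C_0$ is $4\eps$-close to $(a_k)$. Since
$d(C_x,C_0)\leq2\eps$, the second condition holds too.

\subsection{Exact Values of the First Eigenvalues}
Choose a continuous function $f$ on $[0,1]$ with
$$f(t)=0\ \text{ for } t\leq(1+e^{-6\eps}a_{N+1})^{-1},\qquad
f(t)=1\ \text{ for } t\geq(1+e^{6\eps}a_N)^{-1},$$
and put $f_1(t)=(t^{-1}-1)f(t)$. By~\eqref{eq:goal}, $f(R(C_x))$ is the projection onto the
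first $N+1$ eigenfunctions of $C_x$. The eigenvalues of $L_x$ are at most $e^\eps a_N$, so
$f(R_x)=P$ and $f_1(R_x)=L_xP$. Consider the operators
$$G_x=Pf(R(C_x))|_\Hl,\qquad D_x=Pf_1(R(C_x))|_\Hl$$
on $\Hl$. They are continuous in $x$. Continuous functions preserve strong convergence of
self-adjoint contractions, $\Hl$ is finite dimensional, and $Q$ is compact. Therefore
$G_x\to I$ and $D_x\to L_x$ uniformly on $Q$ as $\alpha\to0$.

For small $\alpha$, the map $f(R(C_x))G_x^{-1/2}$ is an isometry of $\Hl$ onto the span of
the first $N+1$ eigenfunctions. So the symmetric operator
$$F_x=G_x^{-1/2}D_xG_x^{-1/2}$$
has eigenvalues $\lambda_0(C_x),\dots,\lambda_N(C_x)$. It annihilates the constants, since
$G_x1=1$ and $D_x1=0$. Its quadratic form is therefore $\sum_{i<j}c_{ij}(x)(u_i-u_j)^2$ for
unique real numbers $c_{ij}(x)$.

As $F_x\to L_x$ uniformly, for small $\alpha$ we can write
$c_{ij}(x)=\kappa_{ij}\exp(y_{ij}(x))$, where $y$ is continuous and
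$|y(x)-x|_\infty\leq\eps$. By Brouwer's theorem, the map $x\mapsto x-y(x)$ of $Q$ into itself
has a fixed point $x$. There $y(x)=0$, that is, $F_x=L_0$. Hence $\lambda_k(C_x)=a_k$ for
$k\leq N$. In view of~\eqref{eq:goal}, the metric $C_x^{-1}$ is the one we need. \qed

\section{Proof of Theorem~\ref{thm:markov}}

The conditions are necessary, because they hold for Laplacians and the heat operators
converge. For the converse, let $\mathcal R$ be the norm closure of the set of resolvents of
compatible Laplacians.

\step{1} The resolvent $R_0$ of every network belongs to $\mathcal R$. Indeed,
Proposition~\ref{prop:net} approximates it by $R(\vphi A_0)$. The cometric $\vphi A_0$ is
admissible, so Theorem~\ref{thm:bounded} applies.

\step{2} Let $X_0,\dots,X_N$ be a partition of $M$ into measurable sets of positive measure,
and let $P'$ be the projection onto the span of their indicator functions. Let $L'$ be the
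operator on this span with form $\sum_{i<j}c_{ij}(u_i-u_j)^2$, where $c_{ij}\geq0$. We claim
that $(1+L')^{-1}P'\in\mathcal R$.

By Vitali's covering theorem, there are finitely many disjoint closed Darboux balls, coloured
by $0,\dots,N$, such that those of colour $j$ approximate $X_j$ in measure. Give their
complement the colour $0$, and their boundaries arbitrarily small conductances. For each
$i<j$ insert a tiny ball of colour $j$ in a ball of colour $i$, with a positive conductance
close to $c_{ij}$. Make a compatible cometric Euclidean near all these balls, as in
Section~\ref{sec:overview}. We obtain networks whose sets $M_j$ tend to $X_j$ in measure, and
whose total conductances between colours tend to $c_{ij}$. Their resolvents have rank $N+1$
and converge in norm to $(1+L')^{-1}P'$.

\step{3} Put $L^{(t)}=(1-e^{-tL})/t$. The compression $L'$ of $L^{(t)}$ to the range of $P'$
has the form considered in Step~2, with
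$c_{ij}=t^{-1}\langle e^{-tL}1_{X_i},1_{X_j}\rangle\geq0$. The operator $K=e^{-tL}/(1+t)$ is
compact with norm less than $1$, and
$$(1+L')^{-1}P'=\frac t{1+t}\Bigl((1-P'KP')^{-1}-(1-P')\Bigr).$$
Refine the partitions so that $P'\to1$ strongly. Then $P'KP'\to K$ in norm. Hence
$(1+L^{(t)})^{-1}=\frac t{1+t}(1-K)^{-1}$ is at distance at most $t$ from $\mathcal R$. As
$t\to0$, this operator tends to $(1+L)^{-1}$ in norm, by the spectral theorem and Dini's
theorem on $[0,\infty]$. \qed

\section{Quadratic Forms, Shells and Balls}\label{sec:tools}

\subsection{Convergence of Forms}
We allow closed nonnegative quadratic forms $E$ on $L^2$ which are not densely defined, and
give them the value $+\infty$ outside their domain. The resolvent of $E$ sends $f$ to the
minimizer of $E(u)+\|u\|^2-2\langle f,u\rangle$.

\begin{lemma}\label{lem:mosco}
Let $E_m$ and $E$ be such forms, with resolvents $R_m$ and $R$, where $R$ is compact. Suppose
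that
\begin{itemize}
\item[(a)] $\liminf E_m(u_m)\geq E(u)$ whenever $u_m\to u$ weakly in $L^2$;
\item[(b)] for each $u$ in a core of $E$ there are $u_m\to u$ in $L^2$ with
$E_m(u_m)\to E(u)$.
\end{itemize}
Then $R_m\to R$ strongly. The convergence is in norm if, in addition,
\begin{itemize}
\item[(c)] every sequence with $\|u_m\|^2+E_m(u_m)$ bounded is precompact in $L^2$.
\end{itemize}
All three conditions hold for the energies of a $d$-bounded sequence of measurable cometrics
which converges in measure.
\end{lemma}
\begin{proof}
A diagonal argument extends (b) to the whole domain, and the first assertion is then Mosco's
theorem~\cite[Section~2.4]{mosco}. If $f_m\to f$ weakly, then $R_mf_m\to Rf$ weakly by
self-adjointness, and strongly by (c). Since $R$ is compact, $(R_m-R)f_m\to0$. This gives norm
convergence.

For cometrics $A_m\to A$ as in the last assertion, (b) holds with $u_m=u$, and (c) is Rellich's
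theorem. If $u_m\to u$ weakly in $H^1$, then $A_m^{1/2}\dif u_m\to A^{1/2}\dif u$ weakly in
$L^2$, which gives (a).
\end{proof}

\subsection{Estimates in a Shell}
\begin{lemma}\label{lem:wall}
Let $W=\{r\leq|z|\leq r+\eta\}$ with $\eta\leq r$. Let $E_W$ be the energy on $W$ of
$\psi A[h]$, where $\psi\geq1$ and $1\leq h\leq\bar h$. The following hold with $C=C(n)$.
\begin{itemize}
\item[(i)] The Neumann counting function of $W$ is at most
$$C\bigl(1+\eta\sqrt{\bar h\lambda}\bigr)\bigl(1+r\sqrt\lambda\bigr)^{2n-1}.$$
\item[(ii)] $\int_Wu^2\leq C\eta\int_{|z|=r}u^2+C\eta^2\bar h\,E_W(u)$.
\item[(iii)] Suppose that $h$ and $\psi$ are radial, and let $u^\pm$ be the means of $u$ on the
two boundary spheres. Then
$$E_W(u)\geq(u^+-u^-)^2\Bigl(\int_r^{r+\eta}
\frac{h\,\dif t}{\psi\,\sigma t^{2n-1}}\Bigr)^{-1}.$$
For any values $u^\pm$, equality is attained by a monotone radial function.
\end{itemize}
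\end{lemma}
\begin{proof}
In polar coordinates the density $t^{2n-1}$ is comparable to $r^{2n-1}$. Since $h\geq1$,
$$\psi A[h](\dif u)\geq\bar h^{-1}(\partial_tu)^2+(2r)^{-2}|\nabla_{S^{2n-1}}u|^2 .$$
Separation of variables gives (i), and integration along the radii gives (ii). For (iii), keep
only the radial term $\psi h^{-1}(\partial_tu)^2$ and pass to spherical means. Then apply the
Cauchy--Schwarz inequality, which is an equality when $\partial_tu$ is proportional to
$h/(\psi t^{2n-1})$.
\end{proof}

\subsection{Estimates in a Ball}\label{sec:balls}
Let $u^-$ be the mean of $u$ on the boundary of a Euclidean ball $B(r)$. The trace and
Poincar\'e inequalities of the unit ball rescale to
\begin{equation}\label{eq:trace}
r\int_{\partial B(r)}u^2\leq C\int_{B(r)}(u^2+r^2|\dif u|^2),\qquad
\int_{B(r)}(u-u^-)^2\leq Cr^2\int_{B(r)}|\dif u|^2 .
\end{equation}
As in~\cite{rt}, we also rescale a linear extension operator from $H^1(B(2)\setminus B(1))$ to
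$H^1(B(2))$ which preserves constants. It gives extensions $\tilde u$ with
$$\int_{B(r)}|\dif\tilde u|^2\leq C\int_{B(2r)\setminus B(r)}|\dif u|^2,\qquad
\int_{B(r)}\tilde u^2\leq C\int_{B(2r)\setminus B(r)}(u^2+r^2|\dif u|^2).$$
By the min-max principle, for $2r\leq r_0$ the Neumann eigenvalues of $B(r_0)\setminus B(r)$ are
at least a dimensional constant times those of $B(r_0)$. Their counting function is therefore at
most $C(1+r_0^{2n}\lambda^n)$.

\end{document}
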